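\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\pri}{pri}
\DeclareMathOperator{\nxt}{Next}
\newcommand{\PSPACE}{\ensuremath{\mathtt{PSPACE}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[All-switches strategy improvement]{A Short Proof that All-switches Strategy Improvement is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fearnley and Savani proved that it is \PSPACE-complete to decide whether greedy all-switches strategy improvement, started from a given strategy in a parity game, ever switches a given edge. We give a short proof of this theorem. A single gadget serves both as a logic gate and as a counter bit, and the run alternates between two kinds of strategy, simulating one step of a Turing machine every two iterations. No earlier lower bound is used. We also reprove their results on the optimal strategy that the algorithm finds, on mean-payoff, discounted and simple stochastic games, and on unique sink orientations of cubes.
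\end{abstract}

\maketitle

\section{Introduction}

This paper is about strategy improvement, a standard way of solving parity, mean-payoff, discounted and simple stochastic games~\cite{Con93,FV97,Pur95,VJ00}. The algorithm holds a strategy for one player, values every vertex against the opponent's best response, and redirects some of the player's vertices to better successors. Under the \emph{greedy all-switches} rule, every vertex that can improve moves to a best successor. Friedmann~\cite{Fri11} showed that, with this rule, the algorithm of V\"oge and Jurdzi\'nski~\cite{VJ00} for parity games can take exponentially many iterations.

\para{What pivoting algorithms can compute.}
A long run leaves room for a long computation. Predicting the path of the simplex method was shown to be $\mathtt{NP}$-hard for Dantzig's rule~\cite{DS15}, \PSPACE-complete for a specially designed rule~\cite{APR14}, and then \PSPACE-complete for Dantzig's rule~\cite{FS15}. Fearnley and Savani~\cite{FS18} proved the corresponding result for all-switches strategy improvement. Their reduction synchronises two copies of Friedmann's counter with two copies of a circuit. It places a deceleration lane in every \textsc{Not} gate, and has further gadgets that carry bits between the circuits. Its correctness rests on Friedmann's analysis and on a long appendix of case distinctions.

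\para{Our contribution.}
We give a much shorter proof. The results stated in this section are all due to Fearnley and Savani~\cite{FS18}, and only the proofs are new.

\begin{defi}
The input to \textsc{EdgeSwitch} and to \textsc{OptimalStrategy} is a game, a starting strategy and an edge. \textsc{EdgeSwitch} asks whether some iteration of greedy all-switches strategy improvement switches to the edge. \textsc{OptimalStrategy} asks whether the final strategy uses it.
\end{defi}

The main theorem is the following.

\begin{thm}\label{thm:edge}
For the V\"oge--Jurdzi\'nski algorithm, \textsc{EdgeSwitch} is \PSPACE-complete, even on one-sink parity games.
\end{thm}

Our reduction also contains a binary counter, but the counter has no timing mechanism. The simulated computation counts its own steps and tells the counter which bit to set. Setting that bit, in turn, resets the gates for the next step. The computation is given by formulas in conjunctive normal form, and during the reset its state is held by one vertex per clause. This removes the deceleration lanes, the second counter, the second circuit and the transfer gadgets. Only two iterations remain to be checked.

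The same game gives the next result, and six more vertices give the one after it.

\begin{cor}\label{cor:edge}
\textsc{EdgeSwitch} is \PSPACE-complete for the gain-bias algorithm on mean-payoff games, and for the standard algorithms on discounted and simple stochastic games.
\end{cor}

\begin{thm}\label{thm:opt}
\textsc{OptimalStrategy} is \PSPACE-complete for the V\"oge--Jurdzi\'nski algorithm and for the three algorithms of Corollary~\ref{cor:edge}.
\end{thm}

Fearnley and Savani obtain their last result by reducing the outdegree of their games to two. We do not do this for our games, and prove the result directly instead.

\begin{thm}\label{thm:uso}
Given a circuit that describes an acyclic unique sink orientation of a cube, a starting vertex and a coordinate, it is \PSPACE-complete to decide whether \textsc{BottomAntipodal} ever changes that coordinate.
\end{thm}

\para{Related work.}
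We know of no proof of Theorem~\ref{thm:edge} other than the one in~\cite{FS18}. Our gate is the simple cycle of Friedmann~\cite{Fri11}, and our counter is a stripped-down form of his. The idea of keeping a cycle open by offering the greedy rule a better edge is also his. Fearnley and Savani used these cycles to negate and to store bits. Other borrowed ideas are credited where they appear.

Zhong and Ye~\cite{ZY26} recently proved exponential lower bounds for the all-switches rule on deterministic Markov decision processes, using a different counter. Recent preprints also give polynomial-time algorithms for parity and mean-payoff games; see~\cite{Com26} and the references there. The results above concern the path of one particular algorithm, and are not affected.

\para{Roadmap.}
Section~\ref{sec:prelim} defines the algorithm and the problem that we reduce from. Section~\ref{sec:construct} gives the game, Section~\ref{sec:strategies} describes the run, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:edge}. Sections~\ref{sec:other} and~\ref{sec:opt} prove the remaining results, and Section~\ref{sec:open} lists two questions.

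\section{Preliminaries}\label{sec:prelim}

\subsection{Parity games}
A \emph{parity game} $G$ is a finite directed graph without dead ends. Each vertex $v$ belongs to player Even or player Odd and has a positive integer \emph{priority} $\pri(v)$. All priorities are distinct. Even wins an infinite path if the largest priority that occurs infinitely often is even. A \emph{strategy} for a player selects a successor at each of that player's vertices. We use $\sigma$ for strategies of Even and $\tau$ for strategies of Odd. The graph $G_\sigma$ is obtained by deleting the edges of Even that $\sigma$ does not select.

\subsection{Strategy improvement}
A pair $\sigma,\tau$ determines a \emph{play} from each vertex $v$, which ends by repeating a simple cycle. Let $p$ be the largest priority on that cycle, let $\ell$ be the number of steps until $p$ is first seen, and let $S$ be the set of priorities above $p$ on the play. The \emph{valuation} of the play is $\val^{\sigma,\tau}(v)=(p,S,\ell)$. Valuations are ordered lexicographically, from worse to better, as follows.
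\begin{itemize}
\item $p$ is worse than $p'$ if $(-1)^p p<(-1)^{p'}p'$.
\item $S$ is worse than $S'$ if the largest element of their symmetric difference is odd and in $S$, or even and in $S'$.
\item A smaller $\ell$ is worse if $p$ is odd, and better if $p$ is even.
\end{itemize}
We put $\val^\sigma(v)=\min_\tau\val^{\sigma,\tau}(v)$, and call a vertex better or worse than another according to $\val^\sigma$.

\para{The algorithm.}
In one iteration, every Even vertex at which $\sigma$ does not select a best successor \emph{switches} to a best successor. All switches are simultaneous, and the algorithm stops when there are none. Ties may be broken by any fixed rule computable in polynomial space; our reductions do not depend on the rule. We use only the basic correctness properties of the algorithm.

\begin{lem}[\cite{VJ00}]\label{lem:vj}
For every $\sigma$, a single strategy $\tau$, called a best response and computable in polynomial time, attains the minimum at all vertices. An iteration lowers the valuation of no vertex and raises that of at least one. The final strategy is optimal, that is, it maximises $\val^\sigma(v)$ for every $v$.
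\end{lem}

So the run is finite and can be simulated in polynomial space. Simulation likewise gives membership in \PSPACE{} for all the problems above, and we only have to prove hardness.

\para{One-sink games.}
A \emph{sink} is a vertex of priority $1$ whose only edge is a loop. A strategy $\sigma$ is \emph{terminating} if $\val^\sigma(v)$ has first component $1$ for all $v$. Equivalently, every vertex can reach the sink in $G_\sigma$, and every simple cycle of $G_\sigma$ other than the loop at the sink has an even largest priority. A game with a sink is a \emph{one-sink game} if its optimal strategies are terminating~\cite{Fri11,FS18}.

For a terminating $\sigma$, the valuation of $v$ is given by the worst simple path in $G_\sigma$ from $v$ to the sink. We denote this path by $P(v)$. Two paths to the sink are compared by their \emph{deciding vertex}, the vertex of highest priority that lies on exactly one of them. The path containing it is the better one if its priority is even, and the worse one if it is odd. We write $\pi\sqsubset\pi'$ if $\pi$ is worse than $\pi'$.

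\subsection{Formula iteration}
Let $Y$ be a finite set of \emph{variables}. A \emph{clause} is a subset of $Y$, and a \emph{formula} is a set of clauses. A set $B\subseteq Y$ \emph{satisfies} a clause if it meets it, and satisfies a formula if it satisfies all its clauses. A \emph{system} consists of a formula $\Phi_y$ for each $y\in Y$ and a set $B_0\subseteq Y$. It generates the sequence
\[
B_{t+1}=F(B_t),\qquad\text{where } F(B)=\{y\in Y: B\text{ satisfies }\Phi_y\}.
\]
We identify an integer $t\ge0$ with the set of positions of the ones in its binary expansion. Thus $i\in t$ means that the digit of weight $2^i$ is $1$.

\begin{lem}\label{lem:system}
Fix a language in \PSPACE. From an input word one can compute, in polynomial time, a system with distinguished variables $c_0,\dots,c_{n-1},z$, where $n\ge1$, such that:
\begin{enumerate}
\item for all $t$ and all $i<n$, we have $c_i\in B_t$ if and only if $i\in t$;
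\item if the word is in the language then $z\in B_t$ for all $t\ge 2^n-1$, and otherwise $z\notin B_t$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a deterministic one-tape polynomial-space machine for the language that erases its tape and returns to the first cell before halting. Let halting configurations repeat forever, and choose a polynomially bounded $n$ such that the machine halts in fewer than $2^n$ steps. The \emph{content} of a cell is its symbol, together with the state if the head is there. Encode configurations with one bit for each cell and each possible content, and let $z$ be the bit for the accepting content of the first cell. The next value of a bit depends on at most three cells, so this value and its negation have conjunctive normal forms of constant size.

Add bits $c_0,\dots,c_{n-1}$, initially zero, that count the steps modulo $2^n$. The next value of $c_i$ is
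\[
c_i\oplus(c_0\wedge\dots\wedge c_{i-1})
=(\bar c_i\vee\bar c_0\vee\dots\vee\bar c_{i-1})\wedge\bigwedge_{k<i}(c_i\vee c_k),
\]
and exchanging $c_i$ with $\bar c_i$ gives its negation. Finally, apply the usual double-rail encoding~\cite{Gol77}: let $Y$ be the set of all literals, let $\Phi_y$ be the formula for the next value of the literal $y$, and let $B_0$ be the set of literals that are true initially.
\end{proof}

For the rest of the paper we fix such a system, and put $T=2^n-1$.

\section{The Construction}\label{sec:construct}

\noindent\textbf{Overview.}
Each variable and each counter position $a$ gets a cycle on two vertices $d_a$ and $e_a$. Closing this cycle looks like a tiny improvement, so the greedy rule does it only when nothing better is available. An unsatisfied clause offers something better. In this way one iteration evaluates all the formulas. The same iteration closes the cycle at the least significant zero of the counter, which makes one vertex $f_i$ very attractive. In the next iteration every variable moves to $f_i$, and so its cycle is open again. The clause vertices switch at the same moment, and record which clauses contained a variable with a closed cycle.

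\para{The game.}
A \emph{gate} is a variable $y\in Y$ or a position $i\in\{0,\dots,n-1\}$. We give position $i$ the formula
\[
\Phi_i=\bigl\{\{c_0\},\dots,\{c_{i-1}\}\bigr\},
\]
which $B_t$ satisfies exactly when $0,\dots,i-1\in t$. Let $\mathcal C$ consist of the clauses of the system and all singletons $\{y\}$. The game $G$ is given by the following table and is shown in Figure~\ref{fig:gates}.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l|l}
Vertex & Range & Successors & Priority & Player\\ \hline
$u_C$ & $C\in\mathcal C$ & $r$;\ \ $d_y$ for $y\in C$ & odd & Even\\
$d_a$ & $a$ a gate & $e_a$;\ \ $u_C$ for $C\in\Phi_a$;\ \ $f_0,\dots,f_n$ & odd & Even\\
$e_y$ & $y\in Y$ & $d_y$, $r$ & even & Odd\\
$e_i$ & $0\le i<n$ & $d_i$, $h_i$ & even & Odd\\
$r$ & & $f_0,\dots,f_n$ & even & Even\\
$f_i$ & $0\le i<n$ & $e_i$ & odd & Even\\
$h_i$ & $0\le i<n$ & $f_{i+1},\dots,f_n$ & even & Even\\
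$f_n$ & (the sink) & $f_n$ & $1$ & Even
\end{tabular}
\end{center}

\para{Priorities.}
List the vertices in the order
\[
f_n,\quad\text{all }u_C,\quad\text{all }d_a,\quad\text{all }e_a,\quad r,\quad f_0,\ h_0,\ f_1,\ h_1,\ \dots,\ f_{n-1},\ h_{n-1},
\]
and give the $k$th vertex priority $2k-1$ or $2k$, according to the parity in the table. We call the vertices $u_C$, $d_a$, $e_a$ and $r$ \emph{small}. It is convenient to write $h_{-1}=r$. The successor of $e_a$ other than $d_a$ is the \emph{exit} of gate $a$. The gate is \emph{closed} under $\sigma$ if $\sigma(d_a)=e_a$, and \emph{open} otherwise.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
 ev/.style={draw,minimum size=7mm},
 od/.style={draw,circle,minimum size=7mm,inner sep=0pt}]
\node[ev] (d) at (0,0) {$d_y$};
\node[od] (e) at (1.8,0) {$e_y$};
\node[ev] (u) at (0,1.3) {$u_C$};
\node[ev] (r) at (1.8,1.3) {$r$};
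\node (in) at (-2,1.3) {$d_{y'}$, $y'\in C$};
\node (fa) at (-2,0) {$f_0,\dots,f_n$};
\node (fb) at (1.8,2.4) {$f_0,\dots,f_n$};
\path[->] (d) edge[bend left=20] (e) (e) edge[bend left=20] (d)
 (e) edge (r) (d) edge (u) (u) edge (r) (u) edge (in) (d) edge (fa) (r) edge (fb);
\begin{scope}[xshift=6.5cm]
\node[ev] (di) at (0,0) {$d_i$};
\node[od] (ei) at (1.8,0) {$e_i$};
\node[ev] (fi) at (3.3,0) {$f_i$};
\node[ev] (hi) at (1.8,1.3) {$h_i$};
\node (ui) at (0,1.3) {$u_{\{c_k\}}$, $k<i$};
\node (fc) at (-2,0) {$f_0,\dots,f_n$};
\node (fd) at (1.8,2.4) {$f_{i+1},\dots,f_n$};
\path[->] (di) edge[bend left=20] (ei) (ei) edge[bend left=20] (di)
 (fi) edge (ei) (ei) edge (hi) (di) edge (ui) (di) edge (fc) (hi) edge (fd);
\end{scope}
\end{tikzpicture}
\caption{Left: a variable $y$ and one clause $C\in\Phi_y$. Right: position $i$ of the counter. Boxes belong to Even and circles to Odd.}
\label{fig:gates}
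\end{figure}

\section{Strategies}\label{sec:strategies}

Let $0\le t\le T$ and $-1\le i<n$. Let $t_{>i}$ be $t$ with positions $0,\dots,i$ set to zero, and let $\nxt(t,i)$ be the least element of $t_{>i}$, or $n$ if there is none. We define two types of strategy.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Vertex & Successor in type $\alpha_t$ & Successor in type $\beta_t$\\ \hline
$h_i$, $-1\le i<n$ & $f_{\nxt(t,i)}$ & $f_{\nxt(t,i)}$\\
$d_i$, $i\in t$ & $e_i$ & $e_i$\\
any other $d_a$ & $f_{\nxt(t,-1)}$ & $e_a$ if $B_t$ satisfies $\Phi_a$, else some $u_C$\\
$u_C$ & some $d_y$ if $B_t$ satisfies $C$, else $r$ & $r$
\end{tabular}
\end{center}

\noindent
We write $\alpha_t$ and $\beta_t$ for arbitrary strategies of these types, and $m$ for the position of the least significant zero of $t$. Under $\alpha_t$ the closed gates are the positions in $t$. Under $\beta_t$ they are the positions in $t$, the position $m$ if $t<T$, and the variables in $B_{t+1}$. The following lemma is proved in Section~\ref{sec:proof}.

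\begin{lem}\label{lem:main}
One iteration turns $\alpha_t$ into a strategy of type $\beta_t$. If $t<T$, then one iteration turns $\beta_t$ into a strategy of type $\alpha_{t+1}$.
\end{lem}

\para{Best responses.}
Let $\pi_t$ be the path that visits $f_i,e_i,h_i$ for each $i\in t$ in increasing order, and then the sink. We have
\begin{equation}\label{eq:count}
\pi_s\sqsubset\pi_t\qquad\text{whenever }s<t,
\end{equation}
because the deciding vertex is $h_i$ for the most significant position $i$ at which $s$ and $t$ differ. The next lemma determines $P(v)$ for every vertex $v$.

\begin{lem}\label{lem:br}
The strategies $\alpha_t$ and $\beta_t$ are terminating, and under both of them the following hold.
\begin{enumerate}
\item $P(h_i)=h_i\,\pi_{t_{>i}}$ for $-1\le i<n$. In particular, $P(r)=r\,\pi_t$.
\item If $a$ is open, then $P(d_a)$ is $d_a\,\pi_t$ under $\alpha_t$, and has the form $d_a\,u_C\,r\,\pi_t$ under $\beta_t$.
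\item The path $P(e_a)$ moves to the exit if $a$ is closed, and to $d_a$ if $a$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be the strategy. If $a$ is closed, then the edge $(e_a,d_a)$ lies on no simple path to the sink in $G_\sigma$. The only simple cycle through it is $d_a\,e_a$, whose largest priority is even. Delete these edges. Since the positions in $t$ are closed, the only walks from the vertices in (1) and (2) are now the stated paths. From any other vertex, every walk meets one of those vertices or the sink within two steps. So $\sigma$ is terminating, and only the open case of (3) remains.

If $a$ is open then $d_a$ is worse than $r$: the deciding vertex is $r$ under $\alpha_t$ and $d_a$ under $\beta_t$. Moreover, $r$ is worse than $h_i$ for $i\ge0$: the deciding vertex is $h_i$ if $i\notin t$, and it is $f_i$, which lies on $P(r)$, if $i\in t$. Hence $d_a$ is worse than the exit of $a$, and Odd moves to $d_a$.
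\end{proof}

\section{The Proof}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We find the best successors of each Even vertex, reading all paths from Lemma~\ref{lem:br}.

\para{The vertices $h_i$, including $r$.}
The current successor of $h_i$ has the path $\pi_{t_{>i}}$. Consider another successor $f_j$, so that $j>i$.
\begin{itemize}
\item If $j\in t$ or $j=n$, then $P(f_j)=\pi_s$ for some $s<t_{>i}$, and $f_j$ is worse by~\eqref{eq:count}.
\item If $j$ is open, then $P(f_j)$ consists of $f_j$, some small vertices and $\pi_t$. Since $j>i$, the deciding vertex is $f_j$, and again $f_j$ is worse.
\item The only other case is $j=m$ under $\beta_t$. Here $P(f_m)=\pi_{t+1}$, and $f_m$ is better by~\eqref{eq:count}.
\end{itemize}
So no $h_i$ switches under $\alpha_t$. Under $\beta_t$, those with $i<m$ switch to $f_m$ and the others stay, which gives the successor $f_{\nxt(t+1,i)}$ in both cases. Taking $i=-1$, we also see that the best of $f_0,\dots,f_n$ has the path $\pi_t$ under $\alpha_t$, and is $f_m$ under $\beta_t$.

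\para{The vertices $u_C$.}
Under $\alpha_t$ every variable $y$ is open and $d_y\,\pi_t\sqsubset r\,\pi_t$, so $u_C$ selects $r$. Under $\beta_t$ we use
\begin{equation}\label{eq:read}
d_y\,u_{C'}\,r\,\pi_t\ \sqsubset\ r\,\pi_t\ \sqsubset\ d_y\,e_y\,r\,\pi_t,
\end{equation}
where the deciding vertices are $d_y$ and $e_y$. The path $P(d_y)$ is the one on the right if $y\in B_{t+1}$, and has the form on the left otherwise. So $u_C$ selects some $d_y$ if $B_{t+1}$ satisfies $C$, and $r$ if it does not.

\para{The vertices $d_a$ under $\alpha_t$.}
If $a$ is open, the paths of the successors of $d_a$ are ordered as
\[
\underbrace{u_C\,d_y\,\pi_t}_{C\text{ satisfied}}\ \sqsubset\
\underbrace{\pi_t}_{\text{best }f_j}\ \sqsubset\
e_a\,d_a\,\pi_t\ \sqsubset\
\underbrace{u_C\,r\,\pi_t}_{C\text{ not satisfied}},
\]
where the deciding vertices are $d_y$, $e_a$ and $r$. So $d_a$ selects $e_a$ if $B_t$ satisfies $\Phi_a$, and some $u_C$ otherwise. If $a$ is closed, then $a\in t$ and $P(e_a)$ is the part of $\pi_t$ after $f_a$. The vertex $f_a$ decides in favour of $e_a$ against each of the three braced paths, so the gate stays closed.

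\para{The vertices $d_a$ under $\beta_t$.}
We have $P(u_C)=u_C\,r\,\pi_t\sqsubset\pi_{t+1}=P(f_m)$, with deciding vertex $h_m$. So $d_a$ selects $e_a$ or $f_m$.
\begin{itemize}
\item If $a$ is a position in $t+1$, then it is closed and $P(e_a)$ is the part of $\pi_{t+1}$ after $f_a$. The deciding vertex is $f_a$, and the gate stays closed.
\item If $a$ is a position below $m$, then $P(e_a)=e_a\,h_a\,\pi_{t_{>a}}$. For every remaining gate, $P(e_a)$ consists of small vertices followed by $\pi_t$. In both cases the deciding vertex is $h_m$, and $d_a$ switches to $f_m=f_{\nxt(t+1,-1)}$.
\end{itemize}
All of these choices agree with the table in Section~\ref{sec:strategies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The reduction outputs $G$, a strategy of type $\alpha_0$, and the edge $(u,r)$, where $u=u_{\{z\}}$. This takes polynomial time. By Lemma~\ref{lem:main}, the run begins
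\[
\alpha_0,\ \beta_0,\ \alpha_1,\ \beta_1,\ \dots,\ \alpha_T,\ \beta_T.
\]
In this part of the run, $u$ switches to $r$ if and only if $z\in B_t$ for some $t\le T$. By Lemma~\ref{lem:system}, this happens if and only if the input word is in the language.

It remains to exclude a later switch. Let $\tau$ be the strategy of Odd that takes every exit. Against any $\sigma$, the play from $r$ follows $r\,\pi_s$ for some $s\le T$. By~\eqref{eq:count}, the valuation of $r$ has therefore reached its maximum at $\beta_T$, where $u$ selects $r$. If $u$ later switches to $d_z$, then $d_z$ is better than $r$ at that time. It remains better, because valuations never decrease. So $u$ never switches back to $r$.

Finally, a play that follows $\tau$ either ends in the sink or stays among the vertices $u_C$ and $d_a$, which have odd priorities. So the first component of $\val^\sigma(v)$ is never better than $1$. It equals $1$ under $\alpha_0$. Hence all strategies in the run, and all optimal strategies, are terminating, and $G$ is a one-sink game.
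\end{proof}

\section{Other Algorithms}\label{sec:other}

\noindent\textbf{Other strategy improvement algorithms.}
As in~\cite{Fri11,FS18}, we follow the standard reductions~\cite{Pur95,ZP96} and check that they preserve the run. Vertices now carry integer weights $w(v)$, and only the valuation of a play changes. The gain-bias algorithm~\cite{FV97} compares plays first by their \emph{gain}, the mean weight of the cycle, and then by their \emph{bias}. For a play that ends in a loop of weight $0$, the bias is the total weight. The discounted algorithm~\cite{Pur95} gives the play $x_0,x_1,\dots$ the value $\sum_k\lambda^kw(x_k)$.

\begin{lem}\label{lem:weights}
Suppose that there are $N$ vertices, the sink has weight $0$, and $|w(v)|\le W$ for all $v$, where $W\ge1$. Let $\lambda=1-1/(4N^2W)$. Under both of these valuations:
\begin{enumerate}
\item of two plays that end in the sink and have different total weights, the heavier is better;
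\item a play that ends in a cycle of positive weight is better than every play that ends in the sink.
\end{enumerate}
\end{lem}

\begin{proof}
For gain and bias this is immediate. Discounting changes the weight of any part of the first $N$ steps by at most $N^2(1-\lambda)W=1/4$. So a play that ends in the sink has a value within $1/4$ of its total weight, which is an integer no larger than $NW$. A play that ends in a positive cycle has value at least $-NW+\frac34/(1-\lambda^N)\ge2NW$.
\end{proof}

To obtain a simple stochastic game, with rational probabilities and unrestricted outdegree, rescale $w$ by an increasing affine map to $\bar w$ with values in $[0,1]$. Place a chance vertex on each edge $(v,v')$. It moves to $v'$ with probability $\lambda$, to Even's target with probability $(1-\lambda)\bar w(v)$, and to a losing terminal otherwise. The standard algorithm~\cite{Con93} values a vertex by the probability of reaching the target. At the original vertices, this is a fixed increasing affine function of the discounted value. The chance vertices after $v$ are therefore ordered like the corresponding vertices $v'$, and the run is that of the discounted game.

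\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Give the sink of $G$ weight $0$ and every other vertex $v$ weight $(-2)^{\pri(v)}$. Then $\pi\sqsubset\pi'$ if and only if $\pi$ is lighter than $\pi'$, and a simple cycle with an even largest priority has positive weight. Every strategy in the run is terminating, so by Lemma~\ref{lem:weights} Odd's best play from $v$ is still $P(v)$, and strict comparisons are preserved. There are no ties: the paths $P(v)$ follow a single best response, so two distinct vertices cannot each lie on the path of the other. Hence the run is unchanged.
\end{proof}

\para{Unique sink orientations.}
We describe an orientation of the cube $\{0,1\}^k$ by the map $\omega$ that sends each vertex to the indicator vector of its outgoing directions. It is an \emph{acyclic unique sink orientation} (AUSO) if it is acyclic and every face has exactly one sink. \textsc{BottomAntipodal} moves from $x$ to $x\oplus\omega(x)$.

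If $\omega$ and all $\omega_x$ are AUSOs, then so is the \emph{product} $(x,x')\mapsto(\omega(x),\omega_x(x'))$~\cite{SS04}. Indeed, the sink of a face is determined first in $x$ and then in $x'$, and $x$ must be constant along a cycle. The doubling step below is a variant of the one in the lower bound of Schurr and Szab\'o~\cite{SS05}.

\begin{proof}[Proof of Theorem~\ref{thm:uso}]
By induction on $k$, we build an AUSO $\omega$ on $\{0,1\}^{2k}$ with a run $x_0,\dots,x_M$ that ends at the sink, where $M=2^k-1$. We also build a Boolean function $\chi$ with $\chi(x_t)=t\bmod2$. The case $k=0$ is trivial.

Add two coordinates $b\in\{0,1\}^2$. Put $\tilde x=x\oplus x_0\oplus x_M$ if $b=11$, and $\tilde x=x$ otherwise. Orient the old directions at $(x,b)$ by $\omega(\tilde x)$. Give the square at $x$ the unique sink $11$ and a unique source. This source is $00$ if $x=x_M$, and otherwise it is $01$ if $\chi(x)=0$ and $10$ if $\chi(x)=1$.

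The result is an AUSO. If a face meets the subcube $b=11$, then all its sinks lie there, so it has exactly one. No edge leaves that subcube, and it is acyclic. Faces and cycles that avoid it are handled as in a product. From $(x_0,01)$, the algorithm follows the old run while $b$ alternates between $01$ and $10$. It then moves to $(x_M,11)$, repeats the old run in $\tilde x$, and ends at $(x_0,11)$ after $2M+1$ steps in all. The new function $\chi$ is $\chi(\tilde x)$, plus $M+1$ modulo $2$ if $b=11$. The old circuit for $\omega$ and $\chi$ is evaluated only at $\tilde x$, so the circuits have polynomial size.

Now take $k=n$ and add two registers $X,X'\subseteq Y$, viewed as bit vectors. Orient them by $(X,\,X'\oplus F(X))$ if $\chi(x)=0$, and by $(X\oplus F(X'),\,X')$ if $\chi(x)=1$. A map that adds a constant vector is an AUSO, so two products show that the whole orientation is one. A step changes the registers to $(\emptyset,F(X))$ or to $(F(X'),\emptyset)$, respectively. Starting from $(x_0,B_0,\emptyset)$, the register $X'$ holds $B_t$ at each odd time $t\le T$. It is empty at all other times, including those after $T$, since $\chi(x_T)=1$. So its coordinate $z$ changes if and only if the input word is in the language.
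\end{proof}

\section{The optimal strategy result}\label{sec:opt}

We use an idea of Fearnley and Savani~\cite[Section 7]{FS18}: an extra counter position without an exit creates a winning cycle for Even, and the resulting tie freezes one choice.

\para{The modified construction.}
Let $\Phi_n=\{\{c_0\},\dots,\{c_{n-1}\}\}$, and add six Even vertices to $G$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l}
Vertex & Successors & Initial choice & Priority\\ \hline
$d_n$ & $e_n$;\ \ $u_C$ for $C\in\Phi_n$;\ \ $f_0,\dots,f_n$ & $f_n$ & odd, among the $d_a$\\
$e_n$ & $d_n$ & $d_n$ & even, among the $e_a$\\
$g$ & $e_n$ & $e_n$ & odd, above all others\\
$v_0$ & $r$, $g$ & $r$ & odd, between $f_n$ and the $u_C$\\
$v_1$ & $d_z$, $g$ & $d_z$ & odd, between $f_n$ and the $u_C$\\
$o$ & $v_0$, $v_1$ & $v_0$ & odd, between $f_n$ and the $u_C$
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
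No edge leads from $G$ to a new vertex, so the run on $G$ is unchanged. While $n$ is open we have $P(e_n)=e_n\,P(d_n)$, so the comparisons for open gates in Section~\ref{sec:proof} apply to $d_n$. The first set $B_t$ that satisfies $\Phi_n$ is $B_T$, and so gate $n$ is first closed at $\beta_T$. Before that, the priority of $g$ makes it worse than $r$ and $d_z$. Hence $v_0$ and $v_1$ still have their initial choices at $\beta_T$.

Consider the iteration that starts from $\beta_T$. The priorities of $v_0$ and $v_1$ are too low to affect~\eqref{eq:read}, so $o$ selects $v_1$ if and only if $z\in B_{T+1}$. At the same time $v_0$ and $v_1$ both switch to $g$, whose valuation now has an even first component. First components in $G$ remain $1$, so $d_n$, $v_0$ and $v_1$ never switch again. From then on, $v_0$ and $v_1$ have the same valuation $(\pri(e_n),\{\pri(g)\},2)$, and $o$ never switches again either. The final strategy therefore uses $(o,v_1)$ if and only if the input word is in the language.

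For the other games, assign weights as in Section~\ref{sec:other}, except that $w(v_0)=w(v_1)=0$. These two vertices never decide a comparison between paths to the sink, and the new cycle $d_n\,e_n$ has positive weight. So Lemma~\ref{lem:weights} preserves every strict comparison above. The final tie is preserved too, because $v_0$ and $v_1$ have the same weight and the same successor.
\end{proof}

\section{Open problems}\label{sec:open}

Our proof relies on a vertex choosing among many successors in a single iteration. Is there an equally short proof of Theorem~\ref{thm:edge} for games of outdegree two?

Fearnley and Savani ask whether their results extend to Markov decision processes. The obstacle they identify is that their games have Odd vertices outside Friedmann's cycles, to which Fearnley's replacement of Odd by chance~\cite{Fea10} does not apply. Our game has no such vertices, so it is a natural starting point for that question. We have not pursued this here.

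\end{document}
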